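\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kr}{\Bbbk}
\newcommand{\gJ}{\mathcal J}
\newcommand{\RR}{\mathbb R}
\newcommand{\sus}{\subseteq}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Co-letterplace resolutions and starshaped spheres]{Products on resolutions of co-letterplace ideals and starshaped generalized Bier spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimal free resolution of every co-letterplace ideal is a differential graded algebra, with an explicit product that is valid over any field. We also show that the associated generalized Bier spheres are all starshaped, and we give coordinates for them.

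These spheres belong to the larger class coming from polarizations of Artinian monomial ideals. We prove that a sphere in this class need not be starshaped, and need not be shellable.
\end{abstract}

\maketitle

\section*{Introduction}

Co-letterplace ideals originate in \cite{EHM} and \cite{FGH}. D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite{DFN} proved two theorems about the co-letterplace ideal $L(\gJ)$ of a poset ideal $\gJ$ of isotone maps $P\to[n]$. They described its minimal free resolution, and they showed that its Alexander dual defines a ball, apart from one degenerate case. The boundary $\Sigma(\gJ)$ of this ball is a sphere generalizing Bier spheres. We strengthen both theorems, and we examine how far the stronger statements extend.
\begin{itemize}
\item For every $P$, $n$ and $\gJ$ the resolution is an associative, commutative differential graded (DG) algebra. A single product serves all $\gJ$ at once, Theorem \ref{thm:DG}.
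\item Every sphere $\Sigma(\gJ)$ is starshaped, that is, it underlies a complete simplicial fan. A single explicit configuration of vectors serves all $\gJ$ at once, Theorem \ref{thm:star}.
\item Among the spheres coming from polarizations of Artinian monomial ideals, some are not starshaped, Theorem \ref{thm:nonstar}, and some are not shellable, Corollary \ref{cor:nonshell}.
\end{itemize}

Since \cite{DFN}, the two theorems have been extended to larger classes of ideals. Lu and Wang \cite{LW} allow the value at each $p\in P$ to be confined to a prescribed subset of $[n]$. This also gives resolutions of the powers of the full co-letterplace ideals. All our positive results hold in their setting. The widest extension is that of Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM}. It covers all rainbow ideals with linear resolution, or dually all polarizations of Artinian monomial ideals.

Minimal resolutions of monomial ideals do not in general admit DG algebra structures, see \cite{Av} and \cite{Kat}. Peeva \cite{Pe} constructed one for stable ideals. Sk\"oldberg did so for squarefree matroidal ideals \cite{Sk1} and for cointerval edge ideals \cite{Sk2}. Among co-letterplace ideals, his matroidal case includes the one where $P$ is an antichain and $\gJ$ consists of all maps.

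Bier spheres, the case where $P$ is an antichain and $n=2$, are starshaped by Jevti\'c, Timotijevi\'c and \v{Z}ivaljevi\'c \cite{JTZ}. Most of them are not polytopal \cite{BPSZ}, so ``starshaped'' cannot be replaced by ``polytopal'' in Theorem \ref{thm:star}. They are shellable by \cite{BPSZ}, as are Murai's generalizations \cite{Mu}.

Between co-letterplace ideals and the class of \cite{FGM} lie the rainbow ideals with an exchange property (E), Definition \ref{def:E}. Our results are summarized as follows.
\begin{center}
\small
\begin{tabular}{l|c|c|c}
ideals & DG algebra & shellable sphere & starshaped sphere\\ \hline
co-letterplace & yes & yes & yes\\
property (E) & yes & yes & not always\\
rainbow, linear resolution & ? & not always & not always
\end{tabular}
\end{center}
We have not been able to decide the entry marked by a question mark.

\medskip
Section \ref{sec:pre} sets up the ideals, the complexes and the spheres in a common notation. Section \ref{sec:DG} constructs the product. In Section \ref{sec:star} we realize the spheres $\Sigma(\gJ)$ by fans and show that this cannot be done for all polarizations. Section \ref{sec:shell} treats shellability.

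\section{Co-letterplace ideals and rainbow ideals}\label{sec:pre}

We describe co-letterplace ideals by subsets of a product of finite sets, following \cite{FGM}, and isolate the exchange property which we will use.

\medskip
Let $A$ be the disjoint union of nonempty, totally ordered finite sets $A_1,\ldots,A_d$, whose indices we call \emph{colors}. Let $\kr$ be a field and $S=\kr[x_a]_{a\in A}$. For $R\sus A$ put $m_R=\prod_{a\in R}x_a$ and $R_p=R\cap A_p$.

We call $R$ a \emph{box} if every $R_p$ is nonempty. Its \emph{dimension} is $|R|-d$. Boxes of dimension $0$ are \emph{points}, and we identify them with the elements of $\Pi=A_1\times\cdots\times A_d$. Boxes of dimension $1$ are \emph{edges}. Each edge contains two points, which we call \emph{neighbors}. Write $\Pi(R)$ for the set of points contained in $R$.

Let $T\sus\Pi$ and $T^c=\Pi\setminus T$. The \emph{rainbow ideal} $I(T)$ is generated by the $m_t$ with $t\in T$. Its Alexander dual defines the simplicial complex $\Delta(T)$ with facets $A\setminus t$ for $t\in T$. A box is \emph{mixed} if it contains a point of $T$ and a point of $T^c$. A mixed edge is a \emph{cut edge}. Every mixed box contains a cut edge. So the complex
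\[ \Sigma(T)=\Delta(T)\cap\Delta(T^c)=\{A\setminus R \mid R \text{ is a mixed box}\} \]
has the complements of the cut edges as its facets. It is the boundary of $\Delta(T)$.

Let $F(T)$ be the following complex of free $S$-modules. We put $F_0=S$. The module $F_{i+1}$ has a basis element $e_R$, of multidegree $R$, for each box $R$ of dimension $i$ with $\Pi(R)\sus T$. The differential is $\partial e_t=m_t$ on points, and otherwise
\begin{equation}\label{eq:diff}
\partial e_R=\sum_{p\,:\,|R_p|\ge2}\ \sum_{a\in R_p}(-1)^{\beta(a,R)}x_a\,e_{R\setminus a},
\end{equation}
where $\beta(a,R)=\sum_{q<p}(|R_q|-1)+|\{b\in R_p\mid b<a\}|$ for $a\in R_p$.

\begin{theorem}[\cite{FGM}]\label{thm:FGM}
Suppose $\emptyset\ne T\ne\Pi$ and $I(T)$ has linear resolution. Then $F(T)$ is the minimal free resolution of $S/I(T)$, and $\Delta(T)$ is a constructible ball. In particular $\Sigma(T)$ is a sphere of dimension $|A|-d-2$. The Stanley--Reisner ideal of $\Delta(T)$ is a polarization of an Artinian monomial ideal in $d$ variables.
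\end{theorem}

Now let $P$ be a finite poset with order $\prec$. Label its elements $1,\ldots,d$ so that $p\prec q$ implies $p<q$. Choose nonempty subsets $N_p\sus[n]$ and put $A_p=\{p\}\times N_p$. The points of $\Pi$ are then the graphs of the maps $\phi\colon P\to[n]$ with $\phi(p)\in N_p$. The isotone ones among these maps form a poset under the pointwise order. By a \emph{co-letterplace set} we mean a nonempty poset ideal $\gJ$ of this poset.

When all $N_p=[n]$, the ideal $I(\gJ)$ is the co-letterplace ideal $L(\gJ)$, and $\Sigma(\gJ)$ is the sphere of \cite[Theorem 5.2]{DFN}. The complex $F(\gJ)$ is the resolution of \cite[Theorem 4.5]{DFN}, after multiplying $e_R$ by $(-1)^{\sum_p(p-1)(|R_p|-1)}$. Initial intervals $N_p$ give the restricted versions of \cite[Section 5.2]{DFN}, and arbitrary $N_p$ give the ideals of \cite{LW}.

\begin{definition}\label{def:E}
A set $T\sus\Pi$ has \emph{property} (E) if the following holds for all distinct $t,u\in T$. If $p$ is the first color in which they differ and $u_p<t_p$, then replacing $t_p$ by $u_p$ in $t$ gives a point of $T$.
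\end{definition}

Equivalently, $I(T)$ is weakly polymatroidal \cite{KH} when the variables are ordered color by color. If $T$ has (E), so does $T\cap\Pi(R)$ for every box $R$. The next lemma is known, see \cite[Section 3]{LW}.

\begin{lemma}\label{lem:E}
Co-letterplace sets have property {\rm(E)}.
\end{lemma}

\begin{proof}
Let $\phi,\psi\in\gJ$ first differ at $p$, with $\psi(p)<\phi(p)$. Let $\phi'$ be obtained from $\phi$ by the replacement. For $q\prec p$ we have $\phi'(q)=\psi(q)\le\psi(p)=\phi'(p)$. For $q\succ p$ we have $\phi'(p)<\phi(p)\le\phi'(q)$. So $\phi'$ is isotone, and it lies in $\gJ$ because $\phi'\le\phi$.
\end{proof}

For inductive arguments we put $\Pi'=A_2\times\cdots\times A_d$. The \emph{fiber} of $T$ over $a\in A_1$ is $T_a=\{u\in\Pi'\mid(a,u)\in T\}$. If $T$ has (E), then so does each fiber, and
\begin{equation}\label{eq:fibers}
T_b\sus T_a\quad\text{whenever } a<b \text{ and } T_a\ne\emptyset.
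\end{equation}
We allow $d=0$, in which case $\Pi$ consists of one point.

\section{The product on the resolution}\label{sec:DG}

We build $F(\Pi)$ as an iterated mapping cylinder, and show that the cylinder of a morphism of DG algebras is again a DG algebra. The splitting behind this is the Betti splitting used in \cite{LW}. Products on mapping cones were studied by Herzog and Takayama \cite{HT}, and recently in \cite{GMMP}.

A \emph{DG algebra} is here a nonnegatively graded complex with a unital associative product such that
\[ xy=(-1)^{|x||y|}yx,\qquad \partial(xy)=\partial x\cdot y+(-1)^{|x|}x\cdot\partial y, \]
and $x^2=0$ when $|x|$ is odd.

\subsection{Mapping cylinders}

Let $G$ be a DG algebra over $\kr$ with $G_0=\kr$, and let $G_+$ be its part of positive degree. On $G_+$ write $\partial=\partial'+\ep$, where $\partial'$ takes values in $G_+$ and $\ep$ takes values in $\kr$. Thus $\ep$ vanishes outside degree $1$, and $\ep\partial'=0$.

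Let $f\colon H\to G$ be a morphism of two such algebras. Its \emph{cylinder} is
\[ M=\kr\oplus G_+\oplus H_+\oplus sH_+, \]
where $sH_+$ is a copy of $H_+$ with $|sh|=|h|+1$. It contains $G$ and $H$ as subcomplexes sharing the summand $\kr$, and
\begin{equation}\label{eq:cyl}
\partial(sh)=h-f(h)-s\partial'h .
\end{equation}
The quotient $M/G$ is the cone of the identity map of $(H_+,\partial')$. Hence $M$ has the same homology as $G$.

\begin{lemma}\label{lem:cyl}
Keep the products of $G$ and $H$. For $g\in G_+$ and $h,h'\in H_+$ put
\begin{equation}\label{eq:rules}
\begin{aligned}
g\cdot h&=g f(h)+\ep(g)\,sh, &\qquad g\cdot sh&=0,\\
sh\cdot h'&=s(hh'), & sh\cdot sh'&=0,
\end{aligned}
\end{equation}
and extend by graded commutativity. Then $M$ is a DG algebra. The map $M\to G$ given by $g\mapsto g$, $h\mapsto f(h)$, $sh\mapsto0$ is a morphism of DG algebras.
\end{lemma}

\begin{proof}
Graded commutativity holds by definition. Odd elements have square zero, since this is so in each summand and the cross terms cancel.

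We check the Leibniz rule for the four products in \eqref{eq:rules}. Note that $(-1)^{|g|}\ep(g)=-\ep(g)$. Both $\partial(g\cdot h)$ and $\partial g\cdot h+(-1)^{|g|}g\cdot\partial h$ are equal to
\[ (\partial'g)f(h)+(-1)^{|g|}g\,\partial f(h)+\ep(g)(h-s\partial'h). \]
For the other three products we use $f(h)\cdot h'=f(hh')+\ep(h)sh'$ and $h\cdot sh'=(-1)^{|h|}s(hh')$, and get
\begin{align*}
\partial g\cdot sh+(-1)^{|g|}g\cdot\partial(sh)&=\ep(g)sh-\ep(g)sh=0,\\
\partial(sh)\cdot h'-(-1)^{|h|}sh\cdot\partial h'&=hh'-f(hh')-s\partial(hh')=\partial s(hh'),\\
\partial(sh)\cdot sh'-(-1)^{|h|}sh\cdot\partial(sh')&=h\cdot sh'-(-1)^{|h|}sh\cdot h'=0.
\end{align*}

For associativity we must compare, for each unordered triple, the three ways of first multiplying two of its members. Triples inside $G$ or inside $H$ need no argument. The subspaces $sH_+$ and $G_+\oplus sH_+$ are closed under multiplication by $M$, and they annihilate each other. So a triple with one member in the first and another member in the second has product zero, however it is bracketed. Three types remain:
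\begin{gather*}
(sh\cdot h')\cdot h''=s(hh'h'')=sh\cdot(h'h''),\\
(gg')\cdot h=gg'f(h)=g\cdot(g'\cdot h),\\
(g\cdot h)\cdot h'=gf(hh')+\ep(g)s(hh')=g\cdot(hh').
\end{gather*}
In each case the third bracketing is obtained by interchanging the two members which lie in the same summand.

The last assertion is read off from \eqref{eq:cyl} and \eqref{eq:rules}.
\end{proof}

\subsection{The product}

Let $C(T)$ be the complex of vector spaces obtained from $F(T)$ by setting all variables equal to $1$. In particular $C(\emptyset)=\kr$. For $d\ge1$ let $\pi\colon C(\Pi)\to C(\Pi')$ be the map which fixes $1$, sends $e_R$ to $e_{R\setminus R_1}$ if $|R_1|=1$, and sends $e_R$ to zero otherwise.

\begin{proposition}\label{pro:C}
There is a DG algebra structure on $C(\Pi)$ such that $\pi$ is a morphism, and such that $C(T)$ is an exact subalgebra for every nonempty $T$ with property {\rm(E)}.
\end{proposition}

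\begin{proof}
We use induction on $|A|$. For $d=0$ we have $C(\Pi)=\kr\oplus\kr e$ with $\partial e=1$, and we put $e^2=0$.

Let $d\ge1$ and let $a$ be the least element of $A_1$. Identify $G=C(\Pi')$ with the span of $1$ and the $e_R$ with $R_1=\{a\}$. If $A_1=\{a\}$, then $C(\Pi)=G$ and we are done.

Otherwise put $\Pi''=(A_1\setminus a)\times\Pi'$ and $H=C(\Pi'')$. Let $f\colon H\to G$ be the map $\pi$ for $\Pi''$, which is a morphism by induction. For a box $R$ of $\Pi''$ put $se_R=e_{R\cup a}$. Then \eqref{eq:diff} becomes \eqref{eq:cyl}, so $C(\Pi)$ is the cylinder of $f$. Lemma \ref{lem:cyl} gives the product and shows that $\pi$ is a morphism.

Let $T$ be nonempty with property (E). Then $T_a$ and $T''=T\cap\Pi''$ have (E). If $T_a=\emptyset$, then $C(T)=C(T'')\sus H$ and induction applies. Otherwise, by \eqref{eq:fibers}, $f$ maps the subalgebra $C(T'')$ into the subalgebra $C(T_a)$. Also by \eqref{eq:fibers}, a box $R$ of $\Pi''$ has all its points in $T$ if and only if $R\cup a$ does. Hence $C(T)$ is the cylinder of $C(T'')\to C(T_a)$. It is closed under the products \eqref{eq:rules}, and it is exact because $C(T_a)$ is.
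\end{proof}

\begin{theorem}\label{thm:DG}
The complex $F(\Pi)$ has a multigraded DG algebra structure, defined over $\mathbb Z$, with the following property. For every nonempty $T$ with property {\rm(E)}, the complex $F(T)$ is a DG subalgebra and is the minimal free resolution of $S/I(T)$.

In particular, the minimal free resolution of $S/L(\gJ)$ is a DG algebra for every co-letterplace ideal $L(\gJ)$.
\end{theorem}

\begin{proof}
For boxes $R$ and $R'$ the set $\Pi(R\cup R')$ has (E). So in $C(\Pi)$ we have $e_Re_{R'}=\sum_Q c_Qe_Q$, where the sum is over boxes $Q\sus R\cup R'$. The rules \eqref{eq:rules} give integers $c_Q$ which do not depend on $\kr$. In $F(\Pi)$ define
\[ e_R\,e_{R'}=\sum_Q c_Q\,\frac{m_Rm_{R'}}{m_Q}\,e_Q . \]
The coefficients lie in $S$. The injective map $F(\Pi)\to S\otimes_\kr C(\Pi)$ with $e_R\mapsto m_R\otimes e_R$ commutes with products and differentials. So $F(\Pi)$ is a DG algebra, and $F(T)$ is a subalgebra by Proposition \ref{pro:C}.

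The strand of $F(T)$ in a multidegree with support $R\sus A$ is $C(T\cap\Pi(R))$. It is exact if $R$ contains a point of $T$, and it is $\kr$ otherwise. Hence $F(T)$ resolves $S/I(T)$, and it is minimal by \eqref{eq:diff}. The last statement follows from Lemma \ref{lem:E}.
\end{proof}

\begin{example}
Let the variables be $x_1,x_2$ of the first color and $y_1,y_2$ of the second, and index boxes by monomials. The rules give
\[ e_{x_1y_2}\cdot e_{x_2y_1}=y_2\,e_{x_1x_2y_1}-x_2\,e_{x_1y_1y_2}. \]
The right side is the path joining the two points through $x_1y_1$. It avoids $x_2y_2$, as it must if the poset ideal generated by the two points is to give a subalgebra.
\end{example}

\begin{corollary}
Let $T$ be nonempty with property {\rm(E)}. Let $\overline S$ be the quotient of $S$ by linear forms which are a regular sequence on $S/I(T)$. Then the minimal free resolution of $\overline S/I(T)\overline S$ over $\overline S$ is a DG algebra.
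\end{corollary}

\begin{proof}
This resolution is $F(T)\otimes_S\overline S$.
\end{proof}

The corollary applies to the regular quotients of co-letterplace ideals found in \cite{FGH}. These include uniform face ideals, Ferrers ideals, cointerval ideals, and strongly stable ideals generated in one degree. By \cite[Section 5]{LW} it also applies to every power of $I(\gJ)$ when $\gJ$ consists of all the isotone maps in $\Pi$.

\section{Starshaped spheres}\label{sec:star}

A simplicial sphere of dimension $k-1$ is \emph{starshaped} if it is the underlying complex of a complete simplicial fan in $\RR^k$. We obtain such a fan for $\Sigma(\gJ)$ by projecting part of the normal fan of a polytope. The polytope is a deformed product of simplices, of the kind studied by Amenta and Ziegler \cite{AZ}.

\subsection{Projecting a normal fan}

Let $Z$ be a simple polytope whose poset of nonempty faces is identified with the poset of boxes. Let $W$ be the space of affine functions on $Z$ modulo constants. For $w\in W$ let $R(w)$ be the box of the face on which $w$ is minimal. The cones $\{w\mid R(w)\supseteq R\}$ form the normal fan of $Z$. This is a complete simplicial fan whose underlying complex has the faces $A\setminus R$. Thus $\Sigma(T)$ determines a subfan.

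\begin{lemma}\label{lem:proj}
Let $\emptyset\ne T\ne\Pi$. Suppose $c\in W$ increases strictly along every cut edge, from its point in $T$ to its point in $T^c$. Then the projection $W\to W/\RR c$ maps the subfan of $\Sigma(T)$ bijectively onto a complete simplicial fan.
\end{lemma}

\begin{proof}
Let $U$ be the set of $w$ such that $R(w)$ contains a point of $T$. Define $U'$ in the same way for $T^c$. These closed sets cover $W$, and $U\cap U'$ is the support of the subfan.

Suppose a face of $Z$ has a vertex $t\in T$. Any vertex minimizing $c$ on this face can be reached from $t$ by an edge path along which $c$ does not increase. Such a path cannot leave $T$. So all these minimizing vertices lie in $T$. For small $\delta>0$, the face of $w+\delta c$ is the part of the face of $w$ where $c$ is minimal. Together with the symmetric argument this gives, for all sufficiently small $\delta>0$,
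\begin{equation}\label{eq:push}
w\in U\ \Rightarrow\ w+\delta c\notin U',\qquad w\in U'\ \Rightarrow\ w-\delta c\notin U .
\end{equation}

Fix $w$ and put $w_\lambda=w+\lambda c$. Suppose $w_\lambda\in U$ and $w_\mu\in U'$ with $\lambda<\mu$. By the second implication in \eqref{eq:push} we may decrease $\mu$ slightly and assume $w_\mu\notin U$. Take the largest $\nu\in[\lambda,\mu]$ with $w_\nu\in U$. By the first implication $w_{\nu+\delta}\in U$ for small $\delta>0$, a contradiction. So the line $w+\RR c$ meets $U\cap U'$ at most once.

For $\lambda\gg0$ we have $R(w_\lambda)\sus R(c)$, and all points of $R(c)$ lie in $T$. So $w_\lambda\in U$. Likewise $w_\lambda\in U'$ for $\lambda\ll0$. Since the line is connected, it meets $U\cap U'$.

The projection therefore maps $U\cap U'$ bijectively onto $W/\RR c$. It is linear, so the images of the cones are simplicial cones, and they meet in the images of the common faces.
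\end{proof}

\subsection{The spheres of co-letterplace ideals}

Let $P$ and the sets $N_p\sus[n]$ be as in Section \ref{sec:pre}. Put $K_p=(2d+1)^{(n+1)^{d-p}}$. We only use that
\begin{equation}\label{eq:K}
K_p\ge2d+1,\qquad K_p>2K_q^{\,n}\quad\text{for } p\prec q .
\end{equation}
On $\RR^A$, with coordinates $z_{p,i}$, consider the linear forms
\[ \ell_p=\sum_{i\in N_p}z_{p,i}-\sum_{q\succ p}\ \sum_{j\in N_q}K_p^{-j}z_{q,j},\qquad c=\sum_{q\in P}\ \sum_{j\in N_q}K_q^{\,j}z_{q,j}. \]
Let $V$ be the space of linear forms on $\RR^A$ modulo $\ell_1,\ldots,\ell_d$ and $c$. Let $v_{p,i}\in V$ be the class of $z_{p,i}$.

\begin{theorem}\label{thm:star}
Let $\gJ\ne\Pi$ be a co-letterplace set. The cones spanned by $\{v_a\mid a\in G\}$, for $G\in\Sigma(\gJ)$, form a complete simplicial fan in $V$ with underlying complex $\Sigma(\gJ)$. In particular $\Sigma(\gJ)$ is starshaped.
\end{theorem}

\begin{proof}
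Let $Z$ be the set of $z\ge0$ with $\ell_p(z)=1$ for all $p$. The $p$'th equation prescribes $\sum_iz_{p,i}$ as a positive number depending only on the colors after $p$. Solving for $p=d,d-1,\ldots,1$ in turn, we see that $Z$ is bounded and that the supports of its elements are exactly the boxes. The equations remain independent on the coordinates of any box $R$. So the face of elements supported in $R$ has dimension $|R|-d$. Hence $Z$ is a simple polytope as in Lemma \ref{lem:proj}, and the normal cone of $R$ is spanned by the $z_a$ with $a\notin R$. Moreover $W/\RR c=V$. It remains to show that $c$ increases along the cut edges.

Fix $\phi\in\gJ$ and define recursively
\[ y_q=K_q^{\phi(q)}+\sum_{p\prec q}K_p^{-\phi(q)}y_p . \]
We claim that
\begin{equation}\label{eq:y}
K_q^{\phi(q)}\le y_q\le2K_q^{\phi(q)} .
\end{equation}
Indeed, by induction each term of the sum is positive and at most $2K_p^{\phi(p)-\phi(q)}\le2$, because $\phi$ is isotone. So the sum is at most $2d\le K_q^{\phi(q)}$.

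Now put
\[ r_{q,j}=K_q^{\,j}+\sum_{p\prec q}K_p^{-j}y_p-y_q . \]
Then $r_{q,\phi(q)}=0$ and $c-\sum_py_p\ell_p=\sum_{q,j}r_{q,j}z_{q,j}$. Let $\psi\in\Pi\setminus\gJ$ differ from $\phi$ only at $q$, and put $j=\psi(q)$. For the corresponding vertices of $Z$ we get
\[ c(z^\psi)-c(z^\phi)=r_{q,j}\,z^\psi_{q,j},\qquad z^\psi_{q,j}>0 . \]
We show that $r_{q,j}>0$, using \eqref{eq:K} and \eqref{eq:y}.

\medskip
1. Suppose $j>\phi(q)$. Then $r_{q,j}\ge K_q^{\,j}-2K_q^{\phi(q)}>0$.

\medskip
2. Suppose $j<\phi(q)$. Then $\psi\le\phi$, and since $\psi\notin\gJ$, the map $\psi$ is not isotone. So $\phi(p)>j$ for some $p\prec q$. This gives $r_{q,j}\ge K_p^{\phi(p)-j}-2K_q^{\,n}>0$.
\end{proof}

\subsection{Polarizations whose spheres are not starshaped}

Property (E) does not suffice for Theorem \ref{thm:star}. We show this by counting sign patterns, a method used by Goodman and Pollack \cite{GP} to count polytopes. Warren's theorem \cite{Wa} says that $N$ real polynomials of degree at most $D$ in $\ell\le N$ variables have at most $(4eDN/\ell)^\ell$ sign patterns without zeros.

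Let $d=k+1$ and $A_p=\{p\}\times\{0<1\}$. Write points as $(u,i)$ with $u\in\{0,1\}^k$, and let $|u|$ be the sum of the coordinates. For a function $\chi$ from $\{u\mid|u|=3\}$ to $\{0,1\}$ put
\[ T_\chi=\{(u,i)\mid |u|\le2\}\cup\{(u,\chi(u))\mid|u|=3\}. \]

\begin{theorem}\label{thm:nonstar}
All the sets $T_\chi$ have property {\rm(E)}. For $k\ge200$ the sphere $\Sigma(T_\chi)$ is starshaped for at most $k^{4k^2}$ of the $2^{\binom k3}$ functions $\chi$. In particular some of these spheres are not starshaped, and almost none of them is starshaped as $k\to\infty$.
\end{theorem}

\begin{proof}
Lowering one of the first $k$ coordinates of a point of $T_\chi$ gives a point with $|u|\le2$. If two points first differ in the last color, the replacement in (E) turns one into the other. So (E) holds. By Theorems \ref{thm:DG} and \ref{thm:FGM}, $\Sigma(T_\chi)$ is a $(k-1)$-sphere.

Orient each face by listing its vertices in order of color. The boundary of the chain $\sum_{t\in T_\chi}(-1)^{|t|}[A\setminus t]$ is a fundamental cycle of $\Sigma(T_\chi)$. For $|u|=3$ the edge with points $(u,0)$ and $(u,1)$ is a cut edge. Its complement $G_u=\{(p,1-u_p)\mid p\le k\}$ has coefficient $(-1)^{3+k+\chi(u)}$ in this cycle.

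Suppose vectors $v_a\in\RR^k$ realize $\Sigma(T_\chi)$ as a complete fan. Adjacent maximal cones lie on opposite sides of their common wall. So the signs of the determinants of the facets also define a fundamental cycle, and the two cycles agree up to a global sign. After a reflection if necessary,
\[ \operatorname{sign}\det(v_a\mid a\in G_u)=(-1)^{\chi(u)}\quad\text{for all } u \text{ with }|u|=3 . \]
These determinants are $N=\binom k3$ polynomials of degree $k$ in the $2k^2$ coordinates of the vectors of the first $k$ colors. The polynomials do not depend on $\chi$. Hence at most $(2eN/k)^{2k^2}\le k^{4k^2}$ functions $\chi$ occur. For $k\ge200$ we have $\binom k3>4k^2\log_2k$.
\end{proof}

\section{Shellings of the spheres}\label{sec:shell}

We show that $\Sigma(T)$ is shellable when $T$ has property (E), and that this fails for general polarizations.

The facets of $\Delta(T)$ are indexed by the points of $T$, and those of $\Sigma(T)$ by the cut edges. Call two cut edges \emph{neighbors} if their union is a box of dimension two. By taking complements in the definition of a shelling, an order on the points of $T$, or on the cut edges, is a shelling if and only if:
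\begin{equation}\label{eq:shell}
\text{whenever $e'$ precedes $e$, some earlier neighbor of $e$ lies in $e\cup e'$.}
\end{equation}
Call $e\sus R$ \emph{initial in} $R$ if it has no earlier neighbor in $R$. Then \eqref{eq:shell} says that every box has at most one initial member. This is the local description of shellings used by Kalai \cite{Kal}.

\subsection{Nested sets}

For $d=0$ we call both subsets of $\Pi$ \emph{nested}. For $d\ge1$ we call $T$ nested if its fibers are nested and are totally ordered by inclusion. By \eqref{eq:fibers}, sets with property (E) are nested.

Complements of nested sets are nested, and so are their restrictions to boxes. A nonempty nested set is connected by edges. Indeed, each point lies in a fixed largest fiber or has a neighbor there, and that fiber is connected by induction.

\begin{lemma}\label{lem:chain}
If $U\subsetneq V$ are nested, then $U\cup\{t\}$ is nested for some $t\in V\setminus U$.
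\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Among the $b\in A_1$ with $U_b\ne V_b$ choose one with $U_b$ maximal. Every fiber of $U$ which strictly contains $U_b$ is then a fiber of $V$. Let $V'$ be the smallest among these fibers and $V_b$. It is nested and strictly contains $U_b$. By induction $U_b\cup\{u\}$ is nested for some $u\in V'\setminus U_b$. This set is comparable with every fiber of $U$, so we may take $t=(b,u)$.
\end{proof}

\begin{proposition}\label{pro:nested}
If $\emptyset\ne T\ne\Pi$ is nested, then $\Sigma(T)$ is shellable. In particular this holds when $T$ has property {\rm(E)}.
\end{proposition}

\begin{proof}
We use induction on $d$. List $A_1$ as $a_1,\ldots,a_r$ so that the fibers decrease. By Lemma \ref{lem:chain} we may list $\Pi'$ as $u_1,u_2,\ldots$ so that all final segments are nested and
\[ T_{a_i}=\{u_k\mid k>k_i\},\qquad k_1\le\cdots\le k_r . \]
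The initial segments are then nested as well.

A cut edge is either \emph{horizontal}, of the form $a_i\cup\ve$ with $\ve$ a cut edge of $T_{a_i}$, or \emph{vertical}, of the form $\{a_i,a_j\}\cup u_k$ with $k_i<k\le k_j$. Give the first the time $k_i+\frac12$ and the second the time $k$, and order the cut edges by time. Break ties among horizontal edges by $i$, and then by a shelling of $\Sigma(T_{a_i})$. Break ties among vertical edges by the lexicographic order of $(i,j)$.

Let $R$ be a box, let $a_l$ be the first listed element of $R_1$, and put $R'=R\setminus R_1$. Suppose the cut edge $e$ is initial in $R$.

\medskip
1. Let $e=a_i\cup\ve$, and let $u$ be the point of $\ve$ outside $T_{a_i}$. Suppose $i>l$. If $u\notin T_{a_l}$, then $a_l\cup\ve$ is an earlier neighbor. If $u\in T_{a_l}$, then $\{a_l,a_i\}\cup u$ is one. Hence $i=l$, and $\ve$ is initial in $R'$ for $T_{a_l}$. This determines $e$, and shows that $R'$ is mixed for $T_{a_l}$.

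\medskip
2. Let $e=\{a_i,a_j\}\cup u_k$. The rule for ties forces $i=l$, and it forces $a_j$ to be the first element of $R_1$ with $k\le k_j$. Suppose $u_k$ has a neighbor $u_{k'}$ in $R'$ with $k'<k$. If $k'\le k_l$, then $a_l\cup u_k\cup u_{k'}$ is an earlier neighbor of $e$. If $k'>k_l$, then $\{a_l,a_j\}\cup u_{k'}$ is one. So $u_k$ is isolated in the connected set $\Pi'(R')\cap\{u_1,\ldots,u_k\}$. It is therefore the first point of $R'$. This determines $e$. Since $k>k_l$, it also shows that all points of $R'$ lie in $T_{a_l}$.

\medskip
The two cases exclude each other, so at most one cut edge is initial in $R$.
\end{proof}

\subsection{A polarization whose sphere is not shellable}

The complex $\Delta(T)$ in Theorem \ref{thm:FGM} need not be shellable, by an example of Hall. We transfer this defect to a boundary sphere by taking a large power.

Regard $T^m$ as a subset of $\Pi^m$, which has $md$ colors. The ideal $I(T^m)$ is the product of $m$ copies of $I(T)$ in disjoint sets of variables. It is resolved by the tensor product of their resolutions. So it has linear resolution whenever $I(T)$ does.

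\begin{theorem}\label{thm:power}
Let $\emptyset\ne T\ne\Pi$, suppose $I(T)$ has linear resolution, and let $m>|T|$. If the sphere $\Sigma(T^m)$ is shellable, then the ball $\Delta(T)$ is shellable.
\end{theorem}

\begin{proof}
Fix a shelling order of the cut edges of $T^m$. Let $B\ne\emptyset$ be the set of points of $T$ which lie on a cut edge of $T$. A point $\mathbf t\in T^m$ with some entry in $B$ lies on a cut edge. Let $\rho(\mathbf t)$ be the first such edge. Its two points differ in one of the $m$ factors, say the factor $j(\mathbf t)$. The entry of $\mathbf t$ in that factor lies in $B$.

A \emph{line in direction $j$} is obtained by letting the $j$'th entry run through $T$ and fixing the other entries in $B$. Since $m\ge2$, the edge $\rho(\mathbf t)$ is defined for every point of a line. Call the line \emph{bad} if it contains a point $\mathbf t$ with $j(\mathbf t)=j$. Such a point lies in $B^m$, and it makes only one line bad. There are $m|B|^{m-1}>|B|^m$ lines, so some line is not bad.

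After renumbering the factors, this line is $T\times\{\mathbf u\}$. For every $t\in T$ we then have
\[ \rho(t,\mathbf u)=(t,\ve_t), \]
where $\ve_t$ is a cut edge of $T^{m-1}$ through $\mathbf u$. These edges are distinct, and we order $T$ according to their position in the shelling. We verify \eqref{eq:shell} for this order.

Let $t''$ precede $t$. By \eqref{eq:shell} for $\Sigma(T^m)$, the edge $(t,\ve_t)$ has an earlier neighbor $e$ in the box $(t\cup t'',\ve_t\cup\ve_{t''})$. The union $Q$ of $e$ and $(t,\ve_t)$ is obtained by adding one element $a$ to $(t,\ve_t)$. As $\Sigma(T^m)$ is a sphere, $Q$ contains no third cut edge. Also $e$ does not contain $(t,\mathbf u)$, because $(t,\ve_t)$ is the first cut edge through that point.

If $a\in\ve_{t''}\setminus\ve_t$, then $\ve_{t''}=\mathbf u\cup a$. So $(t,\ve_{t''})$ is a cut edge in $Q$ and must be $e$. This is impossible, since it contains $(t,\mathbf u)$. Hence $a\in t''\setminus t$, and $t\cup a$ is an edge with points $t$ and $t'$, say.

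If $t'\notin T$, then $e=(t\cup a,\mathbf u)$, which is impossible for the same reason. So $t'\in T$ and $e=(t',\ve_t)$. This edge contains $(t',\mathbf u)$, so $\rho(t',\mathbf u)$ comes no later than $e$. Thus $t'$ is an earlier neighbor of $t$ contained in $t\cup t''$.
\end{proof}

\begin{corollary}\label{cor:nonshell}
There is a polarization of an Artinian monomial ideal in $3600$ variables which defines a ball whose boundary sphere is not shellable.
\end{corollary}

\begin{proof}
Hall's partial shelling of the $12$-dimensional cross-polytope \cite{Ha} gives a set $H\sus\{0,1\}^{12}$ of $299$ points such that $I(H)$ has linear resolution and $\Delta(H)$ is not shellable. See \cite[Section 4]{CCMW}, and \cite{FGM} for the translation to polarizations. By Theorem \ref{thm:FGM}, the ball $\Delta(H^{300})$ is defined by a polarization of an Artinian monomial ideal in $12\cdot300$ variables. By Theorem \ref{thm:power} its boundary is not shellable.
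\end{proof}

\begin{remark}
The sphere $\Sigma(H^{300})$ is a subcomplex of codimension one in the boundary of a cross-polytope, as are the Bier spheres. Its non-shellability comes from a pigeonhole argument. The usual obstructions to shellability of spheres come instead from knots and links, see \cite{BM}. We have made no attempt to minimize the number of variables.
\end{remark}

\end{document}
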